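\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\val}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Ultimate periodicity of $b$-recognisable sets:\\
       a short proof by carry propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marsault and Sakarovitch proved in 2013 that linear time suffices to decide
whether a minimal automaton, reading integers in base~$b$ with the least
significant digit first, accepts an ultimately periodic set.

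We give a short and elementary proof. The set is ultimately periodic exactly
when one explicit map on the states obeys the two rules for adding~$1$ in
base~$b$, and these rules are checked one transition at a time.

Together with a classical partition algorithm, the same test runs in linear
time on deterministic automata that are not minimal.
\end{abstract}

\section{Introduction}

Fix an integer $b\geq2$ and write integers over the alphabet
$A_b=\{0,1,\ldots,b-1\}$, least significant digit first. A subset of~$\N$ is
\emph{$b$-recognisable} when a finite automaton accepts the expansions of its
elements. The \emph{ultimately periodic} (UP) sets have this property in every
base and, by Cobham's theorem~\cite{Cob69}, no other set does. Whether a given
automaton describes one of them can be found out effectively.

\begin{theorem}[Honkala~\cite{Hon86}]
Ultimate periodicity of a $b$-recognisable set, given by an automaton, is
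decidable.
\end{theorem}

Our subject is the following sharp form of this result.

\begin{theorem}[Marsault and Sakarovitch~\cite{MS13,Mar19}]\label{t.main}
Given a minimal DFA over~$A_b$ with $n$ states, one can decide in time $O(bn)$
whether the set of numbers it accepts is UP.
\end{theorem}

The proof in~\cite{MS13}, developed in the journal version~\cite{Mar19},
classifies the minimal automata of UP-sets. It describes their strongly
connected components (SCC's), the way these are linked, and the quotients of the
so-called Pascal automata, which are studied through a semidirect product. The
algorithm then has to recover the parameters of such quotients.

The proof given here needs no classification and computes no period. We define
a map~$g$ on the states, and a \emph{carry criterion} made of two equations
on~$g$. Theorem~\ref{t.main} is the conjunction of the next two statements.

\begin{theorem}\label{t.char}
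The set accepted by a DFA is UP if, and only if, the DFA satisfies the carry
criterion.
\end{theorem}

\begin{theorem}\label{t.lin}
On a minimal DFA with $n$ states, the carry criterion can be tested in
time~$O(bn)$.
\end{theorem}

As in~\cite{MS13,Mar19}, it is understood so far that automata \emph{accept by
value}: all expansions of an integer receive the same answer. This convention
can be dropped, and so can minimality. The latter answers a question raised in
the conclusion of~\cite{MS13}; the best earlier bound that we know of is
$O(bn\log n)$.

\begin{theorem}\label{t.gen}
Given any DFA over~$A_b$ with $n$ states, one can decide in time $O(bn)$ whether
the values of the words it accepts form a UP-set.
\end{theorem}

Other approaches to Honkala's theorem cover more ground at a higher cost.
Logical methods are used by Allouche, Rampersad and Shallit~\cite{ARS09}, and by
Muchnik~\cite{Muc03} to decide Presburger definability in~$\N^d$.
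Leroux~\cite{Ler05} solves the latter problem in polynomial time, which gives a
quadratic procedure for~$d=1$. Chiera and Safer~\cite{CS26} decide eventual
periodicity in~$\Z^d$ when the base is an expanding matrix. Boigelot, Mainz,
Marsault and Rigo~\cite{BMMR17} obtain the bound $O(bn\log n)$ when the most
significant digit comes first; this is a different problem, since reversal may
increase the size of a DFA exponentially.

Our starting point is taken from~\cite{MS13}. There, a letter~$g$ acting as
$10^{-1}$ is added to a group automaton, and the relations $a=g^a0$, a form of
our first equation, serve as a preliminary test. What we add is that $g$ makes
sense on all states reachable from a circuit, and that one more equation then
settles the whole problem. The two equations are the familiar recursion of the
adding machine (\emph{cf.}~\cite{Nek05}). Viewing states as sets of integers is
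standard too: these sets form the $b$-kernel (\emph{cf.}~\cite{AS03}).

\medskip

Section~\ref{s.inc} defines and computes~$g$, and Section~\ref{s.car} proves
Theorems~\ref{t.char} and~\ref{t.lin}. These two sections rely on no outside
result and contain the entire proof of Theorem~\ref{t.main}.
Section~\ref{s.com} proves Theorem~\ref{t.gen}, and recovers the structural
description of~\cite{MS13} as a corollary.

\section{The increment map}\label{s.inc}

\subsection{Preliminaries}

\subsubsection{On automata}

Throughout, $\Ac=\langle Q,A_b,\delta,i,T\rangle$ is a deterministic finite
automaton (DFA) with $n$ states, initial state~$i$ and set of final states~$T$.
We take it complete and accessible, which costs linear time to arrange, and
write $q\cdot u$ for the state reached from~$q$ by the word~$u$. Running times
refer to the usual random access machine.

A \emph{$0$-circuit} is a circuit all of whose labels are~$0$. We call a state
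\emph{deep} if it is reachable from a state on a circuit, possibly by the empty
word, and denote by~$D$ the set of deep states. Clearly, successors of deep
states are deep; $i\cdot u$ is deep as soon as $|u|\geq n$; and every deep state
is of the form $i\cdot u$ for arbitrarily long words~$u$.

\subsubsection{On numbers}

A set $E\subseteq\N$ is UP, with \emph{period} $p\geq1$ and
\emph{threshold}~$m$, if $x\in E\Leftrightarrow x+p\in E$ for all $x\geq m$.
Finite unions of UP-sets are UP, and so are the images of a UP-set by the maps
$x\mapsto c+dx$, for integers $c\geq0$ and $d\geq1$.

The word $u=a_0a_1\cdots a_{\ell-1}$ has \emph{value} $\val{u}=\sum_j a_jb^j$.
Unless stated otherwise, $\Ac$ accepts by value, which means that
$q\in T\Leftrightarrow q\cdot0\in T$ for every~$q$. Let $E_q$ be the set of
values of the words accepted from~$q$. Thus $\Ac$ accepts the set~$E_i$, and $q$
is final exactly when $0\in E_q$. Since $\val{uv}=\val{u}+b^{|u|}\,\val{v}$, we
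have
\begin{equation}\label{q.ker}
  x\in E_{q\cdot u}\iff \val{u}+b^{|u|}x\in E_q .
\end{equation}
We write $q\sim r$ when $E_q=E_r$. This is the Nerode equivalence; in a minimal
automaton it is equality.

\subsection{Definition of the increment map}

We want to read the digit~$1$ and then to undo the reading of a~$0$. The action
of~$0$ need not be invertible, but finite semigroup theory offers a usual
substitute for its inverse, namely its power $n!-1$.

\begin{definition}
The \emph{increment map} of~$\Ac$ is the map $g\colon D\to D$ given by
$g(q)=q\cdot1\,0^{\,n!-1}$.
\end{definition}

From any state, $n-1$ zeros lead onto a $0$-circuit, whose length divides~$n!$.
Consequently,
\begin{equation}\label{q.psi}
  g(q)=q\cdot1\,0^{\,\psi-1}
  \qquad\text{for every positive multiple $\psi$ of $n!$.}
\end{equation}

\subsection{Computation of the increment map}

\begin{lemma}\label{l.comp}
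The set $D$ and the map $g$ can be computed in time $O(bn)$.
\end{lemma}

\begin{proof}
In a finite directed graph, keep deleting vertices that have no incoming edge,
as in topological sorting~\cite{Kah62}. With one counter per vertex this takes
linear time. A vertex reachable from a circuit is never deleted. Conversely,
every survivor has a surviving predecessor, hence is reachable from a circuit.
Applied to the graph of~$\Ac$, the process therefore yields~$D$.

Applied to the $0$-transitions alone, it leaves the $0$-circuits. Let $\pi$ be
the predecessor map on these circuits, and put $h(q)=q\cdot0^{\,n!-1}$. If $q$
is on a $0$-circuit, then $h(q)=\pi(q)$. For the other states we use
$h(q)=\pi(h(q\cdot0))$, in the reverse order of deletion, so that $h(q\cdot0)$
is already known. Finally, $g(q)=h(q\cdot1)$.
\end{proof}

\section{The carry criterion}\label{s.car}

To add~$1$ to an integer, one increases its first digit if possible. Otherwise,
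one replaces that digit by~$0$ and adds~$1$ to the rest. We ask $g$ to follow
the same rules.

\begin{definition}[The carry criterion]
The automaton $\Ac$ satisfies the \emph{carry criterion} if, for every deep
state~$q$,
\begin{align}
  g(q)\cdot a     &\sim q\cdot(a+1) \qquad\text{for } 0\leq a<b-1, \tag{C-1}\\
  g(q)\cdot(b-1)  &\sim g(q\cdot0). \tag{C-2}
\end{align}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t.lin}]
Compute $D$ and $g$ by Lemma~\ref{l.comp}. As $\sim$ is equality, at most $bn$
comparisons of two states remain to be made.
\end{proof}

\begin{example}
Let $b=2$. The minimal automaton of the multiples of~$3$ has state set $\Z/3\Z$
and transitions $q\cdot a=a-q$. One finds $g(q)=q-1$, and the criterion holds:
$g(q)\cdot0=1-q=q\cdot1$ and $g(q)\cdot1=2-q=g(q\cdot0)$.

In the minimal automaton of the powers of~$2$, the digit~$0$ fixes every state,
while $1$ leads from~$i$ to the final state~$t$, and from~$t$ to a sink~$s$.
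Here $g(i)\cdot1=s$ and $g(i\cdot0)=t$, so (C-2) fails.
\end{example}

The proof of Theorem~\ref{t.char} takes three steps. We first translate the
criterion into a statement on numbers, then show that this statement is
necessary, and last that it is sufficient.

\subsection{The criterion says that $g$ adds one}

\begin{lemma}\label{l.shift}
The carry criterion holds if, and only if, for all $q\in D$ and $x\in\N$,
\begin{equation}\label{q.shift}
  x\in E_{g(q)}\iff x+1\in E_q .
\end{equation}
\end{lemma}

\begin{proof}
Write $x=a+by$ with $a\in A_b$. By~\eqref{q.ker}, the
equivalence~\eqref{q.shift} for the pair $(q,x)$ reads
\begin{align*}
  y\in E_{g(q)\cdot a}     &\iff y\in E_{q\cdot(a+1)} &&\text{if } a<b-1,\\
  y\in E_{g(q)\cdot(b-1)}  &\iff y+1\in E_{q\cdot0}   &&\text{if } a=b-1.
\end{align*}
The first line, taken for all~$y$, is (C-1). In the second line, the right-hand
side may be replaced by $y\in E_{g(q\cdot0)}$ provided \eqref{q.shift} holds for
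the pair $(q\cdot0,y)$; the resulting line, taken for all~$y$, is (C-2).

Hence \eqref{q.shift} implies the criterion. The converse follows by induction
on~$x$, for all deep states at once, because $q\cdot0$ is deep and $y<x$ when
$a=b-1$.
\end{proof}

\subsection{Ultimate periodicity implies the criterion}

\begin{proposition}\label{p.nec}
If $E_i$ is UP, then $\Ac$ satisfies the carry criterion.
\end{proposition}

\begin{proof}
Let $E_i$ have period~$p$ and threshold~$m$, and let $q$ be deep. There are
$j\geq0$ and $\psi\geq1$ such that $b^{j+\psi}\equiv b^j\pmod p$. This remains
true when $j$ is increased or $\psi$ is replaced by a positive multiple. We may
thus assume that $n!$ divides~$\psi$, that $b^j\geq m$, and that $q=i\cdot u$
with $|u|=j$. By~\eqref{q.psi}, $g(q)=i\cdot u\,1\,0^{\,\psi-1}$, and
\eqref{q.ker} gives
\begin{align*}
  x\in E_{g(q)} &\iff \val{u}+b^j+b^{j+\psi}x\in E_i ,\\
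  x+1\in E_q    &\iff \val{u}+b^j+b^{j}x\in E_i .
\end{align*}
The two integers on the right are at least~$m$ and are congruent modulo~$p$. So
\eqref{q.shift} holds, and Lemma~\ref{l.shift} applies.
\end{proof}

\subsection{The criterion implies ultimate periodicity}

\begin{proposition}\label{p.suf}
If $\Ac$ satisfies the carry criterion, then $E_i$ is UP.
\end{proposition}

\begin{proof}
Let $q$ be deep. Iterating~\eqref{q.shift}, we see that $x\in E_q$ is equivalent
to $0\in E_{g^x(q)}$, that is,
\begin{equation}\label{q.orb}
  E_q=\{\,x\in\N \mid g^x(q)\in T\,\}.
\end{equation}
As $D$ is finite, the sequence $(g^x(q))_{x\in\N}$ is ultimately periodic, so
$E_q$ is UP. Now, by~\eqref{q.ker},
\begin{equation}\label{q.uni}
  E_i=\bigcup_{|u|=n}\bigl(\val{u}+b^{n}E_{i\cdot u}\bigr),
\end{equation}
and all the states $i\cdot u$ in this finite union are deep.
\end{proof}

Theorem~\ref{t.char} is proved, and Theorem~\ref{t.main} with it.

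\section{Two complements}\label{s.com}

\subsection{Minimality is not needed}

In an arbitrary DFA the equivalence~$\sim$ is not at hand. But if $E_i$ is UP,
then \eqref{q.orb} shows that $\sim$ is determined on~$D$ by $T$ and the single
map~$g$. Automata over one letter can be minimised in linear time, in the
following precise sense.

\begin{theorem}[Paige, Tarjan and Bonic~\cite{PTB85}]\label{t.ptb}
Let a finite set~$S$, a partition of~$S$ and a map $f\colon S\to S$ be given.
Call $q$ and~$r$ equivalent if, for every $x\in\N$, the elements $f^x(q)$ and
$f^x(r)$ lie in the same block. The classes of this equivalence can be computed
in time $O(|S|)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.gen}]
We first reduce to acceptance by value. A backward search gives the set~$T'$ of
states from which some word of~$0^*$ leads into~$T$. Add to the state one bit,
recording whether the state reached just after the last non-zero digit (the
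state~$i$ if there was none) belongs to~$T'$, and let this bit decide finality.
The new automaton has at most $2n$ states, and accepts by value the set to be
tested. We call its accessible part~$\Ac$ again.

Compute $D$ and~$g$. Let $\approx$ be the equivalence that Theorem~\ref{t.ptb}
provides for~$g$ and the partition of~$D$ into final and non-final states. Test
whether
\begin{enumerate}
\item[(i)] $q\approx r$ implies $q\cdot a\approx r\cdot a$, for every digit~$a$;
\item[(ii)] (C-1) and (C-2) hold on~$D$ with $\approx$ in place of~$\sim$.
\end{enumerate}
For~(i) it is enough to compare each state with a fixed member of its class, so
the total time is $O(bn)$.

If $E_i$ is UP, then the carry criterion holds and, by~\eqref{q.orb}, the
relations $\approx$ and~$\sim$ coincide on~$D$. Both tests succeed. Conversely,
suppose that they succeed. As $\approx$ separates final from non-final states,
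(i) shows that $q\approx r$ implies $q\sim r$. Then (ii) gives the carry
criterion, and $E_i$ is UP.
\end{proof}

\subsection{The structural description follows}

We recall the definitions of~\cite{MS13}. Let $R\subseteq\{0,\ldots,k-1\}$ be
such that $R+k\N$ has least period~$k$, with $k$ coprime to~$b$, and let $\ell$
be the order of~$b$ modulo~$k$. The \emph{Pascal automaton} of $R+k\N$ has state
set $\Z/k\Z\times\Z/\ell\Z$, initial state $(0,0)$ and transitions
$(s,t)\cdot a=(s+ab^t,t+1)$; the state $(s,t)$ is final when $s\in R$. From
$(s,t)$ it accepts by value the periodic set
$\{x\mid (s+b^tx)\bmod k\in R\}$. It is accessible and every digit permutes its
states, so it is strongly connected. A \emph{quotient} of an automaton is its
image by a map that respects the initial state, the transitions, and the final
or non-final status of each state.

An SCC that contains a circuit is of \emph{Type~1} if one of its internal
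transitions has a non-zero label, and of \emph{Type~2} otherwise. An SCC is a
\emph{leaf} if no transition leaves it; by completeness, a leaf is of Type~1.
The \emph{UP-criterion} consists of acceptance by value, called (UP-0), and of
the following conditions.
\begin{description}
\item[UP-1] The SCC's of Type~1 are leaves.
\item[UP-2] Each SCC~$C$ of Type~2 is a $0$-circuit, and the transitions that
  leave it all end in one leaf~$C'$.
\item[UP-3] The SCC's of Type~1 are quotients of Pascal automata.
\item[UP-4] For $C$ and $C'$ as in (UP-2), there is an injection
  $f\colon C\to C'$ such that $f(q)\cdot0=f(q\cdot0)$ and $f(q)\cdot a=q\cdot a$
  for all $q\in C$ and $a\neq0$.
\end{description}

\begin{theorem}[Marsault and Sakarovitch~\cite{MS13}]
Let $\Ac$ be minimal and accept by value. Then $E_i$ is UP exactly when the
UP-criterion holds.
\end{theorem}

\begin{proof}
Assume the UP-criterion. Every deep state~$q$ then lies in an SCC of Type~1
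or~2. In the first case $E_q$ is periodic, by (UP-3). In the second, every word
with a non-zero digit leads $q$ and $f(q)$ to the same state, so $E_q$ has the
same positive elements as the periodic set~$E_{f(q)}$. By~\eqref{q.uni}, $E_i$
is UP.

Conversely, let $E_i$ have period~$p$ and threshold~$m$, and let $k$ be the
largest divisor of~$p$ coprime to~$b$. Call a state~$q$ \emph{pure} if
$x\in E_q\Leftrightarrow x+k\in E_q$ for all $x\geq0$. By~\eqref{q.ker},
successors of pure states are pure. The states reachable from a pure state~$q$
form the minimal automaton of~$E_q$, which is a quotient of the Pascal automaton
of~$E_q$. In particular they are strongly connected, and so form a leaf.

A deep state can be written $q=i\cdot u$ with $b^{|u|}\geq m$ and
$p\mid kb^{|u|}$. By~\eqref{q.ker}, the equivalence
$x\in E_q\Leftrightarrow x+k\in E_q$ then holds for all $x\geq1$. Hence
$q\cdot a$ is pure for every $a\neq0$. Each SCC of Type~1 thus contains a pure
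state, which proves (UP-1) and (UP-3).

An SCC~$C$ of Type~2 is a $0$-circuit, by determinism. For $q\in C$, put
$f(q)=g^k(q)$. By Proposition~\ref{p.nec} and Lemma~\ref{l.shift},
$E_{f(q)}=\{x\mid x+k\in E_q\}$. So $f(q)$ is pure, and its set has the same
positive elements as~$E_q$. Minimality and~\eqref{q.ker} give
$f(q)\cdot a=q\cdot a$ for $a\neq0$. The states $f(q)\cdot0$ and $f(q\cdot0)$
are equal as well, since both are pure and their sets have the same positive
elements as~$E_{q\cdot0}$. Thus $f(C)$ is a circuit of pure states. It lies in
one leaf~$C'$, which receives every transition leaving~$C$. Finally, the states
of~$C$ are all final or all non-final, so $f(q)=f(r)$ implies $E_q=E_r$, that
is, $q=r$. This proves (UP-2) and (UP-4).
\end{proof}

As (UP-0) is checked by inspection, Theorem~\ref{t.main} now shows that the
UP-criterion too can be tested in linear time on a minimal automaton.

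\section{Conclusion and future work}

For a UP-set, the word $1\,0^{\,n!-1}$ acts on the deep states as the addition
of~$1$. A finite set of states that is closed under this addition can only
describe UP-sets. Since addition is governed by local rules, these two facts
give a linear test, and the shape of the SCC's comes out as a consequence.

Of the two questions that end~\cite{MS13}, the one on minimality is settled by
Theorem~\ref{t.gen}. We have not addressed the other, on nondeterministic
automata. The carry criterion applies to the subset automaton, but we do not
know how to test it efficiently without building that automaton.

\end{document}
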